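# Limits on hyperbolic graph drawing by disk packing

Claude

*Autonomous unpublished manuscript*

## Abstract

Eppstein proved that every planar straight-line drawing of an $n$-vertex maximal planar graph in the hyperbolic plane has a vertex within distance $O(1/\sqrt n)$ of a non-incident edge. We give a one-paragraph proof, with the explicit bound $2/\sqrt{n-3}$, by packing disks centred at the inner vertices into the outer triangle. Packing disks and circular sectors also gives short proofs of his other bounds on vertex-edge and angular resolution.

## 1. Known results and what is new

We work in the hyperbolic plane of curvature $-1$. Graphs are simple and connected, with at least three vertices. A *drawing* represents vertices by distinct points and edges by geodesic segments. It is *planar* if edges meet only at common endpoints. Its *vertex-edge resolution* $r$ is the least distance from a vertex to an edge not incident with it.

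The main result of Eppstein [E, Theorem 1] is that $r=O(1/\sqrt n)$ for maximal planar graphs. We prove it in the following form.

**Theorem 1.** *Every planar drawing of a maximal planar graph with $n\ge4$ vertices has*
$$r<\frac{2}{\sqrt{n-3}}.$$

**The previous proof.** The only earlier proof I know is Eppstein's, which uses five lemmas:

1. Every triangle has area at most $\pi$.
2. By counting faces, some face has area $O(1/n)$.
3. The angles of a right triangle satisfy the hyperbolic tangent rule.
4. By power series expansion of those angles, a right triangle with legs $x\le y\le1$ has area $\Theta(xy)$.
5. By fitting right triangles inside it, a triangle of least height $h$ has area $\Omega(\min(1,h^2))$.

**The new proof.** We keep Eppstein's starting point, step 1, and prove it directly. Steps 2–5 are replaced by the observation that disks of radius $r/2$ about the inner vertices are disjoint and lie in the outer triangle. The proof never examines an inner face. It needs no face count, no triangle trigonometry, and no relation between the height and area of a triangle. Section 2 contains the whole proof.

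**The companion bounds.** The *angular resolution* $\theta$ is the least angle between two edges at a common endpoint. A drawing is *$c$-separated* if its vertices are pairwise at distance at least $c$, where $c>0$ is fixed. Sections 3–5, which are not needed for Theorem 1, give new proofs of the following results of [E].

| Drawings | Bound | In [E] | Here |
|---|---|---|---|
| Nested triangles, planar | $r=O(1/n)$ | Theorem 2 | Theorem 3 |
| Maximal planar graphs, planar and $c$-separated | $\theta\le e^{-\Omega(n)}$ | Theorem 3 | Theorem 5 |
| Some series-parallel graphs, and $n\times n$ grids, planar | $r=O(1/\sqrt n)$, and $\theta\le e^{-\Omega(n)}$ if $c$-separated | Theorems 4, 5 | Section 5 |
| $K_n$, $c$-separated | $\theta=O(1/n^2)$ | Theorem 6 | Theorem 6 |

All these orders of magnitude are Eppstein's. The new parts are the proofs, the explicit constants, and the statements for arbitrary enclosing cycles. We do not treat his theorem on bold drawings.

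Comparing areas in a packing is a classical technique. In related hyperbolic settings, Bläsius et al. [B] compare the area of one disk with that of a surrounding polygon to exclude grids from certain disk graphs. Sagmeister and Swanepoel [SS] use polygon areas to bound the number of contacts in disk packings.

## 2. Proof of the main theorem

We use two textbook facts about area, and include their derivations.

**(A) A disk of radius $\rho$ has area at least $\pi\rho^2$.** In polar coordinates the metric is $dt^2+\sinh^2t\,d\varphi^2$. The area is therefore $2\pi\int_0^\rho\sinh t\,dt$, and $\sinh t\ge t$.

**(B) A triangle has area less than $\pi$.** In the upper half-plane model, place the triangle with one side vertical. Translate and scale so that the other side through its lower endpoint lies on the unit semicircle. The triangle is then a compact subset of the convex region
$$I=\{(x,y): |x|\le1,\ y>0,\ x^2+y^2\ge1\},$$
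whose area is
$$\int_{-1}^1\int_{\sqrt{1-x^2}}^\infty\frac{dy\,dx}{y^2}=\int_{-1}^1\frac{dx}{\sqrt{1-x^2}}=\pi .$$

**Proof of Theorem 1.** The outer face is bounded by a triangle $T$, and the other $n-3$ vertices lie inside $T$. Each of them is at distance at least $r$ from the sides of $T$. Any two vertices are also at distance at least $r$ from each other, because by connectedness some edge has exactly one of them as an endpoint. Hence the open disks of radius $r/2$ about the inner vertices are disjoint and contained in $T$. By (A) and (B),
$$(n-3)\,\pi\left(\frac r2\right)^2\le\operatorname{area}(T)<\pi. \qquad\blacksquare$$

## 3. More on vertex-edge resolution

### The order of Theorem 1 is optimal

Eppstein observed this using a triangulated square grid. Here is a variant of his example.

In the Klein model, take a Euclidean equilateral triangle whose vertices $p_1,p_2,p_3$ are at Euclidean distance $1/8$ from the origin. Subdivide it into $s^2$ congruent equilateral triangles. Join the three points $q_i=-4p_i$ to each other, and join $q_i$ to every vertex on the side opposite $p_i$. This draws a maximal planar graph with $n=\Theta(s^2)$ vertices.

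Every bounded face has Euclidean altitudes $\Omega(1/s)$: it is either equilateral with side $\Theta(1/s)$, or has area $\Omega(1/s)$ and sides at most $1$. A segment from a vertex to a non-incident edge must meet the opposite side of some bounded face at that vertex. Hyperbolic distances in the Klein model are at least the Euclidean ones, so $r=\Omega(1/\sqrt n)$.

### Arbitrary cycles

The proof of Theorem 1 used maximality only to find the enclosing triangle.

**Corollary 2.** *If a $k$-cycle of a planar drawing has $m\ge1$ vertices in its interior, then $r<2\sqrt{(k-2)/m}$.*

*Proof.* In the Klein model the cycle is a simple Euclidean polygon. It can be cut into at most $k-2$ triangles, so its hyperbolic area is less than $(k-2)\pi$. It contains $m$ disjoint disks of radius $r/2$, as before. ∎

### Nested triangles

From now on we also pack sectors. By the polar form of the metric, a sector of radius $\rho$ and angle $\varphi$ has
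$$\text{arc length }\ \varphi\sinh\rho,\qquad \text{area }\ \varphi(\cosh\rho-1)\ge\varphi\rho^2/2. \tag{1}$$
Disks and triangles are convex, so the diameter of a triangle is the length of its longest side.

Eppstein's proof for nested triangles has two cases. One sums the areas of rings between consecutive triangles, and the other invokes a Euclidean lower bound. Placing a sector in each ring handles both at once.

**Theorem 3.** *Suppose a planar drawing contains triangles $T_1,\dots,T_k$, with $k\ge2$, each in the interior of the next. Then $r<4/(k-1)$.*

*Proof.* Let $L_i$ be the diameter of $T_i$. Fix $i<k$ and a longest side $ab$ of $T_i$. The closed disks of radius $r$ about $a$ and $b$ lie in $T_{i+1}$. Extending $ab$ by $r$ at both ends shows that $L_{i+1}\ge L_i+2r$. Since $L_1\ge r$, induction gives $L_i\ge(2i-1)r$.

Starting at $a$, draw a circular arc with centre $b$ and length $r$, on the side of the line $ab$ opposite $T_i$. Its angle is $r/\sinh L_i<1$, so the sector it spans does not overlap $T_i$. The arc stays within distance $r$ of $a$, so by convexity the sector lies in $T_{i+1}$. By (1),
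$$\operatorname{area}(T_{i+1})-\operatorname{area}(T_i)\ge r\,\frac{\cosh L_i-1}{\sinh L_i}=r\tanh\frac{L_i}2 .$$
Sum over $i$, and use (B) and the concavity of $\tanh$ on $[0,\infty)$:
$$\pi>\sum_{i=1}^{k-1}r\tanh\bigl((i-\tfrac12)r\bigr)\ge\int_0^{(k-1)r}\tanh t\,dt=\ln\cosh\bigl((k-1)r\bigr)>(k-1)r-\ln2.$$
Finally, $\pi+\ln2<4$. ∎

The maximal planar nested triangles graph consists of $n/3$ concentric triangles, with each ring between them triangulated. Whitney's theorem [W] says that a 3-connected planar graph has a unique embedding in the sphere up to homeomorphism. Thus in any planar drawing the outer face splits these triangles into at most two nested chains. One chain has at least $n/6$ triangles, so $r<24/(n-6)$ for $n>6$.

## 4. Angular resolution

In a $c$-separated drawing, the open disks of radius $c/2$ about the vertices are disjoint. Comparing areas, a disk of radius $R$ contains at most
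$$N(R)=\frac{\cosh(R+c/2)-1}{\cosh(c/2)-1}$$
vertices. The next lemma serves for both maximal planar graphs and complete graphs.

**Lemma 4.** *Let $a,b$ be points at distance $L>0$. For every other point $p$,*
$$\min(\angle pab,\ \angle pba)<2\pi e^{-L/2}.$$

*Proof.* Call the minimum $\alpha$. If $p$ is on the line $ab$, then $\alpha=0$. Otherwise $\alpha<\pi/2$, because the angles of a triangle sum to less than $\pi$.

The triangle $abp$ contains an isosceles triangle with base $ab$ and base angles $\alpha$. The perpendicular bisector of $ab$ cuts the latter into congruent halves, each of area less than $\pi/2$. The disk of radius $L/2$ about $a$ does not cross this bisector, so the half at $a$ contains a sector of radius $L/2$ and angle $\alpha$. Hence
$$\alpha\bigl(\cosh(L/2)-1\bigr)<\pi/2.$$
Adding $\alpha<\pi/2$ gives $\alpha<\pi/\cosh(L/2)<2\pi e^{-L/2}$. ∎

**Theorem 5.** *If a triangle $T$ of a $c$-separated planar drawing contains $m$ vertices, counting its corners, then*
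$$\theta<9\,e^{-m/(3N(2))}.$$
*In particular, this holds with $m=n$ for a maximal planar graph.*

*Proof.* By (A) and (B), $T$ contains no disk of radius $1$. So every point of $T$ is within distance $1$ of its boundary.

Let $L$ be the length of its longest side. Mark $\lceil3L/2\rceil$ equally spaced points along the boundary. Every boundary point is within distance $1$ of a mark, so the disks of radius $2$ about the marks cover $T$. Therefore $m\le N(2)(3L/2+1)$. By Lemma 4,
$$\theta<2\pi e^{-L/2}\le2\pi e^{1/3}e^{-m/(3N(2))},$$
and $2\pi e^{1/3}<9$. ∎

**Theorem 6.** *Every $c$-separated drawing of $K_n$, with $n\ge3$, has*
$$\theta\le\frac{128\pi e^{c/2}}{c^2\,n(n-2)}.$$

*Proof.* Let $a,b$ be a farthest pair of vertices, at distance $L$, and put $\delta=2\pi e^{-L/2}$. By Lemma 4, the whole plane is covered by two wedges of angle at most $2\delta$. One has apex $a$ and is centred on the ray towards $b$. The other has apex $b$ and is centred on the ray towards $a$.

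The $n$ disjoint disks of radius $c/2$ about the vertices lie within distance $L+c/2$ of both $a$ and $b$. They are therefore covered by two sectors of that radius and of angle at most $2\delta$. Thus
$$\frac{n\pi c^2}4\le4\delta\bigl(\cosh(L+c/2)-1\bigr)\le2\delta e^{L+c/2}=\frac{8\pi^2e^{c/2}}\delta,$$
so $\delta\le32\pi e^{c/2}/(c^2n)$.

We finish with the pigeonhole principle, as in [E]. One wedge, say the one at $a$, contains at least $(n-2)/2$ vertices other than $a,b$. It also contains $b$. So at least $n/2$ edges leave $a$ within an angle of $2\delta$, and two of them form an angle of at most $2\delta/(n/2-1)=4\delta/(n-2)$. ∎

## 5. Series-parallel graphs and grids

### Series-parallel graphs of bounded bandwidth

The example in [E] is $K_{1,1,n-2}$. Its maximum degree, and hence its bandwidth, is unbounded, so we modify it.

Take an edge $ab$ with three common neighbours $x_1,x_2,x_3$. For each $i$, add a further path from $a$ to $x_i$, sharing the remaining $n-5$ vertices as evenly as possible among the three paths. This graph is series-parallel. Its breadth-first levels from $a$ have at most seven vertices each, so its bandwidth is bounded.

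In a planar drawing, two of the $x_i$ lie on the same side of the line $ab$. Since edges do not cross, one of them lies inside the triangle formed by $a$, $b$ and the other. So do the inner vertices of its added path. This triangle encloses $\Omega(n)$ vertices. Corollary 2 gives $r=O(1/\sqrt n)$, and for $c$-separated drawings Theorem 5 gives $\theta\le e^{-\Omega(n)}$.

### Grids

For grids we need an angular bound for longer cycles. Its proof uses the standard decomposition of an ideal triangle into a bounded core and three cusps.

**Theorem 7.** *For each $c>0$ there are $C,\gamma>0$ with the following property. If a $k$-cycle of a $c$-separated planar drawing has $m$ vertices of degree at least three in its interior, then $\theta\le Ce^{-\gamma m/k}$.*

*Proof.* Let $P$ be the polygon bounded by the cycle.

*The sets to be packed.* At each of the $m$ vertices $v$, some two edges form an angle $\varphi\in[\theta,2\pi/3]$. Let $\Delta_v$ be the triangle spanned by their initial segments of length $c/3$. These triangles are pairwise disjoint.

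An edge of the cycle has no endpoint in $\Delta_v$ and misses the two sides at $v$, so it misses $\Delta_v$. Thus $\Delta_v\subset P$. The distance from $v$ to the opposite side of $\Delta_v$ is a positive continuous function of $\varphi\in[0,2\pi/3]$, so it is at least some $\rho=\rho(c)>0$. Hence $\Delta_v$ contains a sector of radius $\rho$ and angle $\theta$, and has area at least $\theta\rho^2/2$.

*The container.* By triangulation and the proof of (B), $P$ is covered by at most $k$ isometric copies of the ideal triangle $I$. The isometry $z\mapsto(z-3)/(z+1)$ permutes the three ideal vertices of $I$ cyclically. So $I$ is the union of a bounded set and three copies of the half-strip $\{|x|\le1,\ y\ge2\}$.

For an integer $R\ge0$, cut this half-strip at heights $2e,2e^2,\dots,2e^R$. This gives $R$ pieces of diameter at most $2$, and a tail of area $e^{-R}$. Therefore $P$ is covered by at most $k(3R+1)$ pieces of diameter at most an absolute constant $D$, together with tails of total area at most $3ke^{-R}$.

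*Comparing areas.* Each piece meets at most $M=N(D+c/3)$ of the triangles $\Delta_v$. If $m<2kM$, the theorem follows from $\theta\le\pi$ by taking $C$ large enough. Otherwise choose the largest integer $R\ge0$ with $kM(3R+1)\le m/2$. Then at least $m/2$ of the triangles lie in the union of the tails, so
$$\frac m2\cdot\frac{\theta\rho^2}2\le3ke^{-R}.$$
Since $m\ge2k$, we get $\theta\le6\rho^{-2}e^{-R}$. Maximality of $R$ gives $R>m/(6kM)-4/3$, which proves the theorem with $\gamma=1/(6M)$. ∎

For $n\ge3$, the $n\times n$ grid is a subdivision of a 3-connected planar graph. By Whitney's theorem, the outer face of any planar drawing is bounded by a grid square or by the usual boundary cycle. This cycle has length at most $4n-4$ and encloses at least $(n-2)^2-4$ vertices of degree four. Corollary 2 gives $r=O(1/\sqrt n)$, and for $c$-separated drawings Theorem 7 gives $\theta\le e^{-\Omega(n)}$.
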